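# Sharp conditions for moment bounds and asymptotic statistics in stochastic approximation with Markovian noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borkar, Chen, Devraj, Kontoyiannis and Meyn proved moment bounds and covariance convergence for stochastic approximation with unbounded, parameter-dependent Markovian noise. They assume the Donsker–Varadhan condition (DV3) with rate function $W$, and a random Lipschitz constant $L$ bounded by a small multiple of $W$. We replace these assumptions by ordinary geometric drift, with Lyapunov function $v$, and the single inequality $L^pP_\theta v\le Cv$. Under (DV3) this inequality holds when $L^p\le Ce^{W}$. That is exponentially weaker than the previous condition, and the exponent is optimal. For parameter-independent noise we prove a converse. When $L$ is dominated by every positive power of $v$, we also identify the critical moment exponent for each step-size sequence.

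## 1. Setting and previous results

Let $\theta_0\in\mathbb R^d$ be deterministic and consider
$$\theta_{n+1}=\theta_n+\alpha_nf(\theta_n,X_n),\qquad \mathbb P(X_{n+1}\in\cdot\mid\mathcal F_n)=P_{\theta_{n+1}}(X_n,\cdot).$$
Here $X_n$ takes values in a Polish space, $\mathcal F_n=\sigma(X_0,\dots,X_n)$, and all functions and kernels are jointly measurable. This is the model of [1], with $X_n=\Phi_{n+1}$.

Write $\pi_\theta$ for the invariant law of $P_\theta$, and set
$$\bar f(\theta)=\pi_\theta(f(\theta,\cdot)),\qquad K_\theta=\sum_{n\ge0}2^{-n-1}P_\theta^n,\qquad \tau_n=\sum_{k<n}\alpha_k,\qquad \mathsf d(\theta,\theta')=\frac{|\theta-\theta'|}{1+|\theta|+|\theta'|}.$$
Let $\mathbb E_n=\mathbb E[\,\cdot\mid\mathcal F_n]$, and let $\|m\|_w=\int w\,d|m|$ for a signed measure $m$. Constants $C$ may change from line to line. The standing assumptions are as follows.

**(B1)** $\alpha_n>0$, $\alpha_n\to0$, and $\gamma_n:=\alpha_{n+1}^{-1}-\alpha_n^{-1}\to\gamma\in[0,\infty)$.

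**(B2)** For a function $L\ge1$, we have $|f(0,x)|\le L(x)$ and $|f(\theta,x)-f(\theta',x)|\le L(x)|\theta-\theta'|$. The mean field $\bar f$ is Lipschitz.

**(B3)** There are a finite function $v\ge1$ and constants $\lambda<1$, $b<\infty$ with $P_\theta v\le\lambda v+b$ for all $\theta$, and $\mathbb Ev(X_0)<\infty$. For each $r$ there are $\varepsilon>0$ and a probability $\nu$ with $K_\theta(x,\cdot)\ge\varepsilon\nu$ for all $\theta$ whenever $v(x)\le r$. Each $P_\theta$ is aperiodic.

We call the noise *exogenous* if $P_\theta=P$ does not depend on $\theta$.

### Previous results

Condition (DV3), as used in [1], is
$$P_\theta e^V\le e^{V-W+b\mathsf s},\qquad K_\theta(x,\cdot)\ge\mathsf s(x)\nu .$$
Here $V\ge0$, $W\ge1$, $0<\mathsf s\le1$, and $V$ is bounded on sublevel sets of $W$. The kernel regularity assumed in [1] implies
$$\|P_\theta(x,\cdot)-P_{\theta'}(x,\cdot)\|_1\le C\,\mathsf d(\theta,\theta')(1+V(x)).\tag{1}$$

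- **Borkar et al. [1]** prove $L_4$ bounds, central limit theorems, and covariance convergence for $\theta_n$ and its Polyak–Ruppert average. They assume (DV3), and either $L=o(W)$ or $L\le\delta W$ with $\delta$ small in terms of a relaxation time of the ODE. An M/M/1 example shows that geometric ergodicity alone is insufficient.
- **Lauand and Meyn [2]** obtain all moments for steps $\alpha_0n^{-\rho}$, $0<\rho<1$. They still assume (DV3) and $L=o(W)$.
- **Durmus et al. [3]** give finite-time $L_p$ bounds for linear recursions with exogenous noise. They assume a drift of (DV3) type and $L\le CV^{\kappa}$ with $\kappa<1$. Earlier work on linear recursions by operator perturbation includes [4, 5].
- **Haque and Maguluri [6]** and **Li, Luo and Zhang [7]** obtain mean-square bounds for unbounded noise under low-order moment assumptions, but they project the iterates onto a compact set.

The hypotheses of [1–3] force $L$ to have an exponential moment in stationarity, because $L\le C(1+V)$ and $\pi_\theta(e^V)<\infty$. They therefore exclude i.i.d. noise with polynomial tails. They also exclude a quartic $L$ on a Gaussian autoregression, which arises in TD learning with quadratic features.

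## 2. New results

Fix a real number $p\ge2$. Our replacement for (DV3) and the growth restriction on $L$ is
$$L(x)^p\,P_\theta v(x)\le Cv(x)\quad\text{for all }x,\theta.\tag{D$_p$}$$
No smallness of $C$ is required. Dependence of the noise on $\theta$ is controlled as follows.

**(K$_p$)** For some $s\in(0,1/p]$ and $\beta\in(1/2,1]$, we have $L\le Cv^s$ and
$$\|P_\theta(x,\cdot)-P_{\theta'}(x,\cdot)\|_{v^s}\le C\,\mathsf d(\theta,\theta')^\beta v(x)^{1/p}.$$

For exogenous noise, (D$_p$) implies (K$_p$) with $s=1/p$ and $\beta=1$.

We use the two stability conditions of [1].

**(O$_\infty$)** The limit $\bar f_\infty(\theta)=\lim_{c\to\infty}\bar f(c\theta)/c$ exists, and the origin is globally asymptotically stable for $\dot\vartheta=\bar f_\infty(\vartheta)$.

**(O$_*$)** The flow of $\bar f$ satisfies $|\phi_t(\theta)-\theta^*|\le Ce^{-\mu t}|\theta-\theta^*|$, with $\mu>\gamma/2$.

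Let $\Sigma_\Delta$ be the asymptotic covariance of $n^{-1/2}\sum_{k<n}f(\theta^*,X_k)$ for the stationary chain with kernel $P_{\theta^*}$.

**Theorem 1.** *Assume (B1)–(B3), (K$_p$) and (D$_p$).*

**(a)** *Under (O$_\infty$), $\ \sup_n\mathbb E[(1+|\theta_n|)^pv(X_n)]<\infty$.*

*In (b)–(d), assume (O$_*$).*

**(b)** *We have $\mathbb E|\theta_n-\theta^*|^p\le C\alpha_n^{p/2}$. If $\sum\alpha_n^{1+p/2}<\infty$, then $\theta_n\to\theta^*$ almost surely.*

**(c)** *Suppose $p>2$ and $\bar f$ is differentiable at $\theta^*$, with derivative $A$. Then $F=A+\frac\gamma2I$ is Hurwitz, and*
$$z_n:=\frac{\theta_n-\theta^*}{\sqrt{\alpha_n}}\Rightarrow N(0,\Sigma),\qquad F\Sigma+\Sigma F^\top+\Sigma_\Delta=0 .$$
*All moments of order less than $p$ converge. With $k(n,t)=\max\{k:\tau_k\le\tau_n+t\}$, the processes $z_{k(n,t)}-e^{tF}z_n$ converge weakly to $\int_0^te^{(t-u)F}d\mathcal B_u$, where $\mathcal B$ is Brownian motion with covariance $\Sigma_\Delta$.*

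**(d)** *Suppose $\alpha_n=\alpha_0(n+1)^{-\rho}$ with $0<\rho<1$, and $\bar f(\theta)=A(\theta-\theta^*)+O(|\theta-\theta^*|^2)$. Then $\bar\theta_n=n^{-1}\sum_{k<n}\theta_k$ satisfies*
$$\|\bar\theta_n-\theta^*\|_{L_p}\le C(n^{-1/2}+n^{-\rho\beta}).$$
*If $p>2$ and $\rho\beta>1/2$, then $\sqrt n(\bar\theta_n-\theta^*)\Rightarrow N(0,A^{-1}\Sigma_\Delta A^{-\top})$, and all moments of order less than $p$ converge.*

**(e)** *If (B1) is replaced by $\alpha_n\equiv\alpha$ with $\alpha$ small enough, then (a) still holds. Under (O$_*$) with $\gamma=0$, $\limsup_n\mathbb E|\theta_n-\theta^*|^p\le C\alpha^{p/2}$, with $C$ independent of $\alpha$.*

**Corollary 2.** *Assume (B1), (B2), (DV3), (1), aperiodicity, and $\mathbb Ee^{V(X_0)}<\infty$. If*
$$L^q\le Ce^W,$$
*then Theorem 1 applies for every $p\in[2,q)$, with $v=e^V$ and $\beta=1-1/q$. For exogenous noise it applies for $p\in[2,q]$, with $\beta=1$.*

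In particular, the moment theorem, the CLT and the averaging theorem of [1] (Theorems 2, 4 and 5 there) hold for all moments as soon as $\log L=o(W)$. The relaxation-time assumption (A4) of [1] can be deleted. Section 8 shows that the exponent in Corollary 2 is optimal.

For the converse, let the noise be exogenous, with $\pi(L)<\infty$. Put
$$\Gamma_{m,n}=\prod_{k=m}^{n-1}(1+\alpha_kL(X_k)).$$
Let $p_*\in[0,\infty]$ be the supremum of the $q>0$ for which there is a $C$ with
$$\|\Gamma_{m,n}\|_{L_q}\le Ce^{C(\tau_n-\tau_m)}\quad\text{for all }m\le n,\tag{2}$$
where $\sup\emptyset=0$. This is only a Gronwall growth bound. It involves neither $f$ nor any contraction.

Choose $c\in(0,1]$ with $c\sup_n\alpha_n\le1/2$, and $M\ge0$ with $\pi((L-M)_+)<c$. The *test recursion* is the scalar linear recursion given by
$$f^\circ(\theta,x)=\big((L(x)-M)_+-c\big)\theta+c,\qquad\theta_0=1 .$$
It satisfies (B2) with the given $L$, and it satisfies (O$_\infty$).

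**Theorem 3.** *Let the noise be exogenous and satisfy (B3), with $\pi(L)<\infty$. In (a) and (b), assume (B1).*

**(a)** *Suppose $L\le C_sv^s$ for every $s>0$. If $2\le p<p_*$, then Theorem 1(a)–(d) hold for every $f$ satisfying (B2), with $\beta=1$ and with $v$ replaced by a positive power of $v$.*

**(b)** *If $q>p_*$, the test recursion has $\sup_n\mathbb E|\theta_n|^q=\infty$.*

**(c)** *Suppose a fixed test recursion is bounded in $L_q$ for arbitrarily small constant step sizes. Then for every $p\in[2,q)$, (B3) and (D$_p$) hold for some Lyapunov function on an absorbing set of full $\pi$-measure.*

Thus, in the setting of (a), $p_*$ is the critical exponent for the given step sizes, and one scalar recursion is the worst case. By (c) and Theorem 1(e), (D$_p$) is necessary and sufficient for small constant steps, up to the endpoint exponent. We claim nothing at $p=p_*$ in general, and no converse for parameter-dependent noise.

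**Method.** We use the Poisson-equation decomposition of Métivier and Priouret [8] and the summation argument of Polyak and Juditsky [9]. Joint drift conditions for parameter and noise appear in [1, 10]. Unlike [1], we never bound $1+\alpha L$ by $e^{\alpha L}$. Instead we absorb the factor $(1+\alpha L)^p$ into the drift of the noise at every step. The quantity $|\theta_n|^pv(X_n)$ then relaxes at a geometric rate, and adding it to a Lyapunov function with weight of order $\alpha_n$ absorbs the error terms.

## 3. Preliminaries

### 3.1 A common hypothesis

Write $L_n=L(X_n)$ and $R_n=1+|\theta_n|$. By (B2), $R_{n+1}\le(1+\alpha_nL_n)R_n$.

**(H$_p$)** There is an adapted process $U_n\ge v(X_n)$ with $\mathbb E[R_n^pU_n]<\infty$ for each $n$ and $\sup_n\mathbb E[L_n^pU_{n+1}]<\infty$. For some $\lambda<1$ and $b<\infty$, not necessarily those of (B3),
$$(1+\alpha_nL_n)^p\,\mathbb E_nU_{n+1}\le\lambda U_n+b\quad\text{for all large }n.\tag{3}$$

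**Proposition 4.** *Theorem 1(a)–(d) hold with (H$_p$) in place of (D$_p$).*

Condition (D$_p$) implies (H$_p$) with $U_n=v(X_n)$. Indeed, for $\alpha\le1$, convexity in $\alpha$ gives $(1+\alpha L)^p\le1+2^p\alpha L^p$. Hence
$$(1+\alpha L)^pP_\theta v\le(\lambda+C\alpha)v+b .$$
Also $\mathbb E[L_n^pv(X_{n+1})]\le C\,\mathbb Ev(X_n)\le C$. Finally, $\mathbb E[R_n^pv(X_n)]<\infty$ by induction, using $1+\alpha_nL\le(1+\alpha_n)L$.

Sections 3–6 prove Proposition 4. Under (O$_*$) we replace $\theta$ by $(\theta-\theta^*)/(1+|\theta^*|)$. This preserves the hypotheses with the same $L$, so we may take $\theta^*=0$. Inequalities indexed by $n$ are asserted for all large $n$.

### 3.2 Poisson's equation

**Lemma 5.** *There is a function $g$ such that, with $g^+(\theta,\cdot)=P_\theta g(\theta,\cdot)$, we have $g-g^+=f-\bar f$. Both $h=g$ and $h=g^+$ satisfy*
$$|h(\theta,x)|\le C(1+|\theta|)v(x)^{1/p},$$
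$$|h(\theta,x)-h(\theta',x)|\le C(1+|\theta|+|\theta'|)\,\mathsf d(\theta,\theta')^\beta v(x)^{1/p}.$$

*Proof.* We use Harris' theorem in the following form [11]. Suppose $w\ge1$, $Kw\le\lambda'w+b'$ with $\lambda'<1$, and $K(x,\cdot)\ge\varepsilon\nu$ on $\{w\le r\}$ for some $r>2b'/(1-\lambda')$. Then $K$ has a unique invariant law $\pi$, and $\|K^n(x,\cdot)-\pi\|_w\le C\kappa^nw(x)$. The constants $C$ and $\kappa<1$ depend only on $\lambda',b',r,\varepsilon$.

For $w=v^t$ with $0<t\le1$, Jensen's inequality gives $P_\theta w\le\lambda^tw+b^t$. Thus $K_\theta w\le w/(2-\lambda^t)+C$, and Harris' theorem applies to $K_\theta$ uniformly in $\theta$.

Let $\Pi_\theta=1\otimes\pi_\theta$ and $Z_\theta=\sum_{n\ge1}(K_\theta^n-\Pi_\theta)$. These operators are bounded, uniformly in $\theta$, for the norm $\sup|h|/v^t$. Since $K_\theta(I-P_\theta)=I-K_\theta$, we have
$$(I-P_\theta)Z_\theta=Z_\theta(I-P_\theta)=I-\Pi_\theta,\qquad Z_\theta1=0,\qquad\Pi_\theta Z_\theta=0 .$$
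With $D=P_\theta-P_{\theta'}$, these identities give $\Pi_\theta-\Pi_{\theta'}=\Pi_\theta DZ_{\theta'}$ and
$$Z_\theta-Z_{\theta'}=Z_\theta DZ_{\theta'}-\Pi_\theta DZ_{\theta'}^2 .$$
By (K$_p$), both $D$ and $Z_\theta-Z_{\theta'}$ map functions bounded by $v^s$ to functions bounded by $C\mathsf d(\theta,\theta')^\beta v^{1/p}$.

Take $g(\theta,\cdot)=Z_\theta f(\theta,\cdot)$. The bounds follow from (B2), $L\le Cv^s$ and $\mathsf d\le1$, on changing one occurrence of $\theta$ at a time. ∎

We will also use that each $P_\theta$ is $v^t$-uniformly ergodic for $0<t\le1$:
$$\|P_\theta^n(x,\cdot)-\pi_\theta\|_{v^t}\le C\kappa^nv(x)^t,\qquad\kappa<1 .\tag{4}$$
This follows from aperiodicity, geometric drift and petiteness of the sublevel sets [12, Chs. 15–16]. We need (4) only for one value of $\theta$.

### 3.3 A smooth Lyapunov function

The next lemma is a version of the classical converse Lyapunov construction.

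**Lemma 6.** *Let $h$ be a Lipschitz vector field whose flow satisfies $|\phi_t(y)|\le Ce^{-\mu t}|y|$, and let $0<a<\mu$. There is a function $N$, smooth off the origin, with*
$$C^{-1}|y|\le N(y)\le C|y|,\qquad|\nabla N|\le C,\qquad|\nabla^2N(y)|\le C/|y|,\qquad\nabla N\cdot h\le-aN .$$

*Proof.* Fix $a_1\in(a,\mu)$ and let $N_0(y)=\sup_{t\ge0}e^{a_1t}|\phi_t(y)|$. The supremum may be restricted to a fixed compact time interval. So $N_0$ is Lipschitz, and $|y|\le N_0(y)\le C|y|$. Since $N_0(\phi_t(y))\le e^{-a_1t}N_0(y)$, we have $\nabla N_0\cdot h\le-a_1N_0$ almost everywhere.

Let $\varphi$ be a smooth probability density supported in the unit ball. For $0<\varepsilon<1/2$, put
$$N(y)=\int N_0(y+\varepsilon|y|u)\varphi(u)\,du=\int N_0(z)\,(\varepsilon|y|)^{-d}\varphi\Big(\frac{z-y}{\varepsilon|y|}\Big)dz .$$
The first expression gives $N\asymp|y|$. The second gives smoothness and the derivative bounds for $y\neq0$. Differentiating the first, with $z=y+\varepsilon|y|u$, gives
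$$\nabla N(y)\cdot h(y)=\int\nabla N_0(z)\cdot\Big[h(y)+\varepsilon\frac{y\cdot h(y)}{|y|}u\Big]\varphi(u)\,du .$$
The bracket differs from $h(z)$ by at most $C\varepsilon|y|$, with $C$ independent of $\varepsilon$. So the integral is at most $-a_1N(y)+C\varepsilon|y|$. Take $\varepsilon$ small. ∎

### 3.4 The corrected iterates

Define
$$H_n=U_n^{1/p},\qquad T_n=R_nH_n\min(1,\alpha_nH_n)^\beta,$$
$$g_n=g(\theta_n,X_n),\qquad\zeta_{n+1}=g_{n+1}-\mathbb E_ng_{n+1},\qquad y_n=\theta_n+\alpha_ng_n .$$

**Lemma 7.** *There is an $\mathcal F_n$-measurable $r_n$ with $|r_n|\le CT_n$ such that*
$$y_{n+1}=y_n+\alpha_n\bar f(y_n)+\alpha_{n+1}\zeta_{n+1}+\alpha_nr_n .\tag{5}$$
*Moreover,*
$$|y_n-\theta_n|\le C\alpha_nR_nH_n,\qquad\mathbb E_n|\zeta_{n+1}|^p+\alpha_n^{-p}\,\mathbb E_n|y_{n+1}-y_n|^p\le CR_n^pU_n .\tag{6}$$

*Proof.* The iterate $\theta_{n+1}$ is $\mathcal F_n$-measurable, so $\mathbb E_ng_{n+1}=g^+(\theta_{n+1},X_n)$. Lemma 5 and (3) give $|g_n|\le CR_nH_n$ and
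$$\mathbb E_n|g_{n+1}|^p\le CR_{n+1}^p\mathbb E_nU_{n+1}\le CR_n^pU_n .$$

Let $e_n=g^+(\theta_{n+1},X_n)-g^+(\theta_n,X_n)$. Bounding its two terms separately gives $|e_n|\le CR_nH_n$. Since $L_n\le CH_n$, on the event $\{\alpha_nH_n\le1\}$ we have $R_{n+1}\le CR_n$ and $\mathsf d(\theta_n,\theta_{n+1})\le C\alpha_nH_n$. On that event Lemma 5 gives $|e_n|\le CR_nH_n(\alpha_nH_n)^\beta$. Hence $|e_n|\le CT_n$ in all cases.

Poisson's equation gives $f(\theta_n,X_n)=\bar f(\theta_n)+g_n-\mathbb E_ng_{n+1}+e_n$. This yields (5) with
$$r_n=e_n+\bar f(\theta_n)-\bar f(y_n)-\gamma_n\alpha_{n+1}\mathbb E_ng_{n+1}.$$
Here $|r_n-e_n|\le C\alpha_nR_nH_n\le CT_n$. Finally, (6) follows from these bounds, $T_n\le R_nH_n$, and $|\bar f(y_n)|\le CR_nH_n$. ∎

## 4. Moment bounds: parts (a), (b) and (e)

Under (O$_*$), apply Lemma 6 to $\bar f$ with $a\in(\gamma/2,\mu)$.

Under (O$_\infty$), apply it to $\bar f_\infty$, whose flow is exponentially stable by homogeneity [13]. The functions $\bar f(c\,\cdot)/c$ are equi-Lipschitz, so they converge uniformly on the unit sphere. Hence $\bar f(y)-\bar f_\infty(y)=o(|y|)$ at infinity.

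After decreasing $a$ in the second case, $\Psi=N^p$ satisfies
$$\nabla\Psi\cdot\bar f\le-pa\Psi+c_0,$$
where $c_0=0$ under (O$_*$). It also satisfies
$$\Psi(y+z)\le\Psi(y)+\nabla\Psi(y)\cdot z+C(|y|^{p-2}|z|^2+|z|^p).$$

Put $Y_n=|\theta_n|^pU_n$ and $Q_n=U_n+L_n^p\mathbb E_nU_{n+1}$. By (H$_p$), $\sup_n\mathbb EQ_n<\infty$.

**Step 1: drift of $\Psi(y_n)$.** Lemma 7 gives
$$\mathbb E_n\Psi(y_{n+1})\le(1-pa\alpha_n)\Psi(y_n)+c_0\alpha_n+C\alpha_nI_n,$$
where
$$I_n=|y_n|^{p-1}T_n+\alpha_n|y_n|^{p-2}R_n^2H_n^2+\alpha_n^{p-1}R_n^pH_n^p .$$
Use $|y_n|\le|\theta_n|+C\alpha_nR_nH_n$, together with $T_n\le R_nH_n$ and $T_n\le\alpha_n^{1/2}R_nH_n^{3/2}$. Since $H_n\ge1$ and $p\ge2$,
$$I_n\le C\big(\alpha_n^{1/2}|\theta_n|^{p-1}R_n+\alpha_n|\theta_n|^{p-2}R_n^2+\alpha_n^{p-1}R_n^p\big)U_n .$$
Substitute $R_n=1+|\theta_n|$ and apply Young's inequality. For every $\eta>0$ and all large $n$,
$$\mathbb E_n\Psi(y_{n+1})\le(1-pa\alpha_n)\Psi(y_n)+c_0\alpha_n+\eta\alpha_nY_n+C_\eta\alpha_n^{1+p/2}U_n .\tag{7}$$

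**Step 2: drift of $Y_n$.** We have $|\theta_{n+1}|\le(1+\alpha_nL_n)|\theta_n|+\alpha_nL_n$. Hence, by (3),
$$\mathbb E_nY_{n+1}\le(1+\varepsilon)|\theta_n|^p(\lambda U_n+b)+C_\varepsilon\alpha_n^pL_n^p\mathbb E_nU_{n+1}.$$
By (6), $|\theta_n|^p\le C\Psi(y_n)+C\alpha_n^p(U_n+Y_n)$. Choose $\varepsilon$ with $(1+\varepsilon)\lambda<1$. Then there are $\lambda_1<1$ and $C_1$, independent of $\eta$, such that
$$\mathbb E_nY_{n+1}\le\lambda_1Y_n+C_1\Psi(y_n)+C\alpha_n^pQ_n .\tag{8}$$

**Step 3: combining the two.** Fix $a'\in(0,a)$, with $a'>\gamma/2$ under (O$_*$). Set
$$\delta=\frac{p(a-a')}{2C_1},\qquad\eta=\frac{\delta(1-\lambda_1)}2,\qquad S_n=\Psi(y_n)+\delta\alpha_nY_n .$$
Add $\delta\alpha_{n+1}$ times (8) to (7), and recall that $\alpha_{n+1}/\alpha_n\to1$. The coefficient of $\Psi(y_n)$ is eventually at most $1-pa'\alpha_n$. The coefficient of $\delta\alpha_nY_n$ tends to $(1+\lambda_1)/2<1$. Therefore
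$$\mathbb E_nS_{n+1}\le(1-pa'\alpha_n)S_n+c_0\alpha_n+C\alpha_n^{1+p/2}Q_n .\tag{9}$$

It follows that $\mathbb ES_n$ is bounded. By (8), so is $\mathbb EY_n$. Under either stability condition, then,
$$\sup_n\mathbb E[R_n^pU_n]<\infty .\tag{10}$$
This proves (a).

Under (O$_*$), let $s_n=\mathbb ES_n/\alpha_n^{p/2}$. Since $\alpha_n/\alpha_{n+1}=1+\gamma_n\alpha_n$ and $a'>\gamma/2$, (9) gives $s_{n+1}\le(1-c'\alpha_n)s_n+C\alpha_n$ for some $c'>0$. So $s_n$ is bounded. Combining this with (6), (10) and $T_n\le\alpha_n^\beta R_n^pU_n$, we obtain
$$\|y_n\|_{L_p}\le C\sqrt{\alpha_n},\qquad\|y_n-\theta_n\|_{L_p}\le C\alpha_n,\qquad\|\zeta_n\|_{L_p}\le C,\qquad\mathbb ET_n\le C\alpha_n^\beta .\tag{11}$$
This gives the rate in (b).

If $\sum\alpha_n^{1+p/2}<\infty$, then (9) makes $S_n$ a nonnegative supermartingale up to errors with summable means. So $S_n$ converges almost surely, and the limit is $0$ because $\mathbb ES_n\to0$. Also $\sum\mathbb E|y_n-\theta_n|^p<\infty$, since $p\ge1+p/2$. Thus $\theta_n\to0$ almost surely.

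For (e), note that under (D$_p$) the derivation of (3) and (5)–(9) used large $n$ only to make $\alpha_n$ small, with $\gamma_n$ bounded. For a small constant step these inequalities hold for all $n$, with constants independent of $\alpha$. Then (8) and (9) give (a). When $c_0=0$ they give $\limsup\mathbb E[\Psi(y_n)+Y_n]\le C\alpha^{p/2}$, and $Y_n\ge|\theta_n|^p$. ∎

## 5. The central limit theorem: part (c)

Differentiability at $0$ and Gronwall's inequality give $\phi_t(y)=e^{tA}y+o(|y|)$ as $y\to0$. Hence $|e^{tA}|\le Ce^{-\mu t}$, and $F$ is Hurwitz. Write $P=P_0$ and $\pi=\pi_0$.

**Step 1: the noise becomes stationary.** By (K$_p$), (b) and the boundedness of $\mathbb Ev(X_n)$,
$$\epsilon_n:=\mathbb E\|P_{\theta_{n+1}}(X_n,\cdot)-P(X_n,\cdot)\|_1\to0 .$$
Fix $j$ and $\ell$. Replacing one transition at a time shows that the law of $(X_{n-j},\dots,X_{n+\ell})$ is within $\sum_{i=n-j}^{n+\ell-1}\epsilon_i$, in total variation norm, of the law of a $P$-chain with the same initial distribution. By (4), after $j$ steps that chain is within $C\kappa^j$ of $\pi$. Let $n\to\infty$ and then $j\to\infty$. The law of $(X_n,\dots,X_{n+\ell})$ converges in total variation to that of the stationary $P$-chain.

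**Step 2: the martingale limit.** Let $\zeta^*_{n+1}=g(0,X_{n+1})-g^+(0,X_n)$. For the stationary chain, Poisson's equation shows that $\Sigma_\Delta=\mathbb E_\pi[\zeta_1^*\zeta_1^{*\top}]$.

By Lemma 5, $\zeta_n-\zeta_n^*\to0$ in probability. Since $p>2$, (11) makes $|\zeta_n|^2$ uniformly integrable. Step 1 and the ergodic theorem now give
$$\lim_{\ell\to\infty}\lim_{n\to\infty}\mathbb E\Big|\frac1\ell\sum_{i=n+1}^{n+\ell}\zeta_i\zeta_i^\top-\Sigma_\Delta\Big|=0 .\tag{12}$$

We use the martingale functional CLT [14, Thm. 7.1.4]. It states that martingales started at $0$ converge weakly to $\mathcal B$ if, for each $t$, their largest jump on $[0,t]$ tends to $0$ in $L_1$ and their quadratic variation at $t$ tends to $t\Sigma_\Delta$ in probability.

Apply it to $M^n(t)=\sum_{i=n+1}^{k(n,t)}\sqrt{\alpha_i}\,\zeta_i$. The $p$-th moment of the largest jump is at most $C\sum_{i=n+1}^{k(n,t)}\alpha_i^{p/2}$, which tends to $0$. For the quadratic variation, split the sum into blocks of length $\ell$, and use $\alpha_{i+1}/\alpha_i\to1$ and (12). Thus $M^n\Rightarrow\mathcal B$.

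**Step 3: linearization.** Put $\tilde z_k=y_k/\sqrt{\alpha_k}$. Dividing (5) by $\sqrt{\alpha_{k+1}}$ gives
$$\tilde z_{k+1}=\tilde z_k+\alpha_kF\tilde z_k+\sqrt{\alpha_{k+1}}\,\zeta_{k+1}+\alpha_k\xi_k,\qquad\mathbb E|\xi_k|\to0 .$$
The estimate on $\xi_k$ follows from (11) and three facts:

- $\sqrt{\alpha_k/\alpha_{k+1}}=1+\gamma\alpha_k/2+o(\alpha_k)$.
- $\mathbb E|r_k|/\sqrt{\alpha_k}\le C\alpha_k^{\beta-1/2}\to0$.
- $|\bar f(y)-Ay|/|y|$ is bounded and tends to $0$ as $y\to0$.

Summing, we have locally uniformly in $t$,
$$\tilde z_{k(n,t)}=\tilde z_n+\int_0^tF\tilde z_{k(n,u)}\,du+M^n(t)+o_{\mathbb P}(1).$$
Subtract $e^{tF}\tilde z_n$ and use continuity of the solution map of this linear equation. This gives the functional limit for $\tilde z$. It transfers to $z$ because
$$\mathbb E\max_{n\le k\le k(n,t)}|z_k-\tilde z_k|^p\le C\sum_{k=n}^{k(n,t)}\alpha_k^{p/2}\to0 .$$

Finally, fix $t$ and choose $n=n(m)$ with $\tau_m-\tau_n\to t$ as $m\to\infty$. Then $z_m-e^{(\tau_m-\tau_n)F}z_n$ converges to a centered Gaussian with covariance $\int_0^te^{uF}\Sigma_\Delta e^{uF^\top}du$. The subtracted term has $L_1$ norm at most $C|e^{tF}|+o(1)$. Letting $t\to\infty$ proves $z_m\Rightarrow N(0,\Sigma)$. Moments of order less than $p$ converge because $z_m$ is bounded in $L_p$. ∎

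## 6. Averaging: part (d)

Here $\gamma=0$, and $A$ is Hurwitz as in Section 5. Sums run over $n_0\le k<n$, for a fixed large $n_0$. We use two standard estimates.

**(i)** If $\xi_k$ is adapted and bounded in $L_p$, then $\|\sum(\xi_{k+1}-\mathbb E_k\xi_{k+1})\|_{L_p}\le C\sqrt n$. This follows from the Burkholder and Minkowski inequalities.

**(ii)** If $\|x_k\|_{L_p}\le C\sqrt{\alpha_k}$, then $\|\sum(x_{k+1}-x_k)/\alpha_k\|_{L_p}\le Cn^{\rho/2}$. This follows by summation by parts, since $\gamma_k=O(k^{\rho-1})$.

By (5),
$$A\sum y_k=\sum\frac{y_{k+1}-y_k}{\alpha_k}-\sum\frac{\alpha_{k+1}}{\alpha_k}\zeta_{k+1}-\sum\big(r_k+\bar f(y_k)-Ay_k\big).\tag{13}$$
In $L_p$, the first sum on the right is $O(n^{\rho/2})$, the second is $O(\sqrt n)$, and $\sum(y_k-\theta_k)=O(n^{1-\rho})$. By (11), the last sum in (13) is $O(n^{1-\rho\beta})$ in $L_1$.

If $p>2$, then (12) and the martingale CLT show that the second sum, divided by $\sqrt n$, converges to $N(0,\Sigma_\Delta)$. This proves the CLT in (d) when $\rho\beta>1/2$.

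It remains to bound the last sum of (13) in $L_p$ by $Cb_n$, where $b_n=\sqrt n+n^{1-\rho\beta}$. Convergence of moments then follows by uniform integrability. A termwise bound would require higher moments, so we use two more drift inequalities.

**The terms $r_k$.** Write $T_k=R_k\chi_k(U_k)$, where
$$\chi_k(u)=\min\big(u^{1/p},\,\alpha_k^\beta u^{(1+\beta)/p}\big).$$
Since $1+\beta\le p$, the function $\chi_k$ is increasing, concave and subadditive. Also $\chi_{k+1}\le\chi_k$, and $D\chi_k(u)\le\chi_k(D^pu)$ for $D\ge1$. Jensen's inequality and (3) give
$$\mathbb E_kT_{k+1}\le R_k\chi_k(\lambda U_k+b)\le\lambda^{1/p}T_k+C\alpha_k^\beta R_k .$$
Therefore
$$(1-\lambda^{1/p})\sum T_k\le T_{n_0}+\sum(T_{k+1}-\mathbb E_kT_{k+1})+C\sum\alpha_k^\beta R_k .$$
By (10), $T_k$ and $R_k$ are bounded in $L_p$. So (i) gives $\|\sum T_k\|_{L_p}\le Cb_n$.

**The nonlinear terms.** Let $\psi=\sqrt{1+N^2}-1$, so that $\psi(y)\asymp\min(|y|^2,|y|)$. Then
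$$|\bar f(y)-Ay|\le C\psi(y),\qquad\nabla\psi\cdot\bar f\le-a\psi .$$
Since $|\nabla\psi|\le C$ and $|\nabla^2\psi(y)|\le C/(1+|y|)$ off the origin,
$$|\psi(y+z)-\psi(y)-\nabla\psi(y)\cdot z|\le C\min\Big(|z|,\frac{|z|^2}{1+|y|}\Big).$$

Take $y=y_k$ and $z=y_{k+1}-y_k$. By (6), $1+|y_k|\ge R_k/2$ whenever $\alpha_kH_k$ is below a fixed small constant. Hence, again by (6), the conditional mean of this remainder is at most
$$C\alpha_kR_kH_k\min(1,\alpha_kH_k)\le C\alpha_kT_k .$$
The variables $J_{k+1}=(\psi(y_{k+1})-\psi(y_k))/\alpha_k$ are bounded in $L_p$, and they satisfy $\mathbb E_kJ_{k+1}\le-a\psi(y_k)+CT_k$. Thus
$$0\le a\sum\psi(y_k)\le-\sum J_{k+1}+\sum(J_{k+1}-\mathbb E_kJ_{k+1})+C\sum T_k .$$
By (ii), (i) and the bound on $\sum T_k$, the right side is $O(b_n)$ in $L_p$. This completes the proofs of Proposition 4 and Theorem 1. ∎

## 7. Proof of Theorem 3

**Part (b).** Let $L'_n=(L_n-M)_+$. The test recursion is
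$$\theta_{n+1}=(1-c\alpha_n+\alpha_nL'_n)\theta_n+c\alpha_n,$$
so $\theta_n\ge1$ for all $n$. Since $c\alpha_n\le1/2$,
$$1-c\alpha_n+\alpha_nL'_n\ge(1-c\alpha_n)(1+\alpha_nL'_n)\ge e^{-(2c+M)\alpha_n}(1+\alpha_nL_n).$$
Consequently
$$\Gamma_{m,n}\le e^{(2c+M)(\tau_n-\tau_m)}\,\theta_n\qquad(m\le n).\tag{14}$$
Boundedness of $\theta_n$ in $L_q$ therefore implies (2), which proves (b).

**Part (a).** Choose $q>p$ satisfying (2). Put $\eta=1-p/q$ and $w=v^{1/2}$. We verify (H$_p$) with $w^\eta$ in place of $v$. Conditions (B3) and (K$_p$) hold for $w^\eta$, so Proposition 4 then applies. Below, $\mathbb E_x$ refers to the $P$-chain started at $x$.

*Step 1: sets of large measure are hit quickly.* By (4), choose $\ell$ with $\|P^\ell(x,\cdot)-\pi\|_w\le w(x)/4$. Call a set $\mathcal C$ *large* if $\pi(\mathcal C^c)\le1/(16\pi(v))$. For a large set, Cauchy–Schwarz gives $\pi(w1_{\mathcal C^c})\le1/4$, and hence $P^\ell(w1_{\mathcal C^c})\le w/2$.

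Put $r=2^{-1/\ell}$. For any large sets $\mathcal C_1,\mathcal C_2,\dots$, keeping only the indicators at multiples of $\ell$ gives
$$\mathbb E_x\Big[w(X_{j+1})\prod_{i=1}^j1\{X_i\notin\mathcal C_i\}\Big]\le Cr^jw(x).\tag{15}$$
Fix $\sigma>1$ with $\sigma^2r^\eta<1$.

*Step 2: choice of sets.* Define
$$h_n(x)=\sum_{j\ge0}\sigma^{-j}\,\mathbb E_x\prod_{i=0}^j(1+\alpha_{n+i}L(X_i))^q\ \ge1 .$$
By the Markov property, $\mathbb Eh_n(X_n)=\sum_j\sigma^{-j}\mathbb E\Gamma_{n,n+j+1}^q$. By (2) and $\alpha_n\to0$, this is bounded for large $n$.

Let $\mathcal C_n=\{h_n+w\le M'\}$. Markov's inequality gives $\mathbb P(X_n\notin\mathcal C_n)\le C/M'$. The law of $X_n$ tends to $\pi$ in total variation. So we can fix $M'$ and $n_0$ such that $\mathcal C_n$ is large for every $n\ge n_0$.

*Step 3: the Lyapunov function.* Let $D_n=(1+\alpha_nL)^p$. For $n\ge n_0$, define
$$u_n(x)=\sum_{j\ge0}\sigma^j\,\mathbb E_x\Big[w(X_j)^\eta\prod_{i=0}^{j-1}D_{n+i}(X_i)1\{X_i\notin\mathcal C_{n+i}\}\Big].$$
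The Markov property gives
$$u_n=w^\eta+\sigma1_{\mathcal C_n^c}D_nPu_{n+1}.\tag{16}$$
The $j$-th term of $D_nPu_{n+1}(x)$ is
$$\sigma^j\,\mathbb E_x\Big[w(X_{j+1})^\eta\prod_{i=0}^jD_{n+i}(X_i)\prod_{i=1}^j1\{X_i\notin\mathcal C_{n+i}\}\Big].$$
By Hölder's inequality and (15), it is at most $\sigma^j(\sigma^jh_n(x))^{p/q}(Cr^jw(x))^\eta$. Summing over $j$ and using (16),
$$u_n+D_nPu_{n+1}\le Ch_n^{p/q}w^\eta\le C(h_n+w).\tag{17}$$
Use (16) off $\mathcal C_n$ and (17) on $\mathcal C_n$. This gives
$$D_nPu_{n+1}\le\sigma^{-1}u_n+CM'.\tag{18}$$
Thus (3) holds for $U_n=u_n(X_n)\ge w(X_n)^\eta$. For $n<n_0$, set $U_n=w(X_n)^\eta$.

*Step 4: integrability.* By hypothesis, $L^{p/\eta}w\le Cv$. So (17) and Hölder's inequality give, for $n\ge n_0$,
$$\mathbb E[L_n^pU_{n+1}]\le C(\mathbb Eh_n(X_n))^{p/q}(\mathbb Ev(X_n))^\eta\le C .$$
Since $R_n\le R_0\Gamma_{0,n}$, they also give
$$\mathbb E[R_n^pU_n]\le C\Big(\sum_j\sigma^{-j}\mathbb E\Gamma_{0,n+j+1}^q\Big)^{p/q}(\mathbb Ew(X_n))^\eta<\infty .$$
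The last estimate bounds $\mathbb E[\Gamma_{0,n}^pU_n]$ as well. That expectation is also finite for $n<n_0$, by (2) and Hölder's inequality. Since $L_n\le\Gamma_{0,n+1}/\alpha_n$, this covers the finitely many remaining indices. Hence (H$_p$) holds.

**Part (c).** Fix $p<q$, and choose $\eta$, $r$ and $\sigma$ as above. They do not depend on the step size. Choose a constant step $\alpha$ for which the test recursion is bounded in $L_q$ and $e^{q(2c+M)\alpha}<\sigma$.

Now $h_n=h$ does not depend on $n$, and (14) gives $\sup_n\mathbb Eh(X_n)<\infty$. Convergence in total variation then gives $\pi(h)<\infty$. Steps 2 and 3 produce a function $u$ with
$$w^\eta\le u\le C(h+w),\qquad(1+\alpha L)^pPu\le\sigma^{-1}u+C .$$
The set $\{u<\infty\}$ is absorbing and has full $\pi$-measure, and $\mathbb Eu(X_0)<\infty$. Sublevel sets of $u$ lie in sublevel sets of $v$, so (B3) holds for $u$. Finally, $L^pPu\le C\alpha^{-p}u$, which is (D$_p$). ∎

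## 8. Proof of Corollary 2, and examples

*Proof of Corollary 2.* Take $v=e^V$. Off $\{W\le b+1\}$, (DV3) gives $P_\theta v\le v/e$. On that set $P_\theta v$ is bounded. This is the drift condition in (B3).

For the minorization, Jensen's inequality gives $P_\theta V\le V-1+b\mathsf s$. Hence $\sum_{k<n}P_\theta^k\mathsf s(x)\ge1/b$ once $n\ge V(x)+1$. Since $P_\theta^kK_\theta\le2^kK_\theta$, we get $2^nK_\theta(x,\cdot)\ge\nu/b$ for such $n$. This proves (B3).

Next, $L^qP_\theta v\le Ce^We^{V-W+b}\le Cv$. So (D$_p$) holds for $p\le q$, and $L\le Cv^s$ with $s=1/q$. This settles the exogenous case.

In general, let $m=P_\theta(x,\cdot)-P_{\theta'}(x,\cdot)$. For $p<q$, Hölder's inequality and (1) give
$$\|m\|_{v^s}\le\|m\|_1^{1-s}\|m\|_v^s\le C\,\mathsf d(\theta,\theta')^{1-s}(1+V(x))v(x)^s\le C\,\mathsf d(\theta,\theta')^{1-s}v(x)^{1/p}.$$
This is (K$_p$). ∎

**Example 1: independent noise.** If $\pi(L^p)<\infty$, take $v=L^p$. Then $Pv$ is constant, so (B3) and (D$_p$) hold. Theorem 1 thus reduces to the natural $p$-th moment assumption.

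**Example 2: Gaussian autoregressions.** Let $X_{n+1}=BX_n+\xi_{n+1}$ be a stable, controllable Gaussian autoregression with $X_0$ fixed. Choose a Euclidean norm with $|Bx|\le\kappa|x|$, where $0<\kappa<1$. Then
$$|Bx+\xi|^2\le\kappa|x|^2+|\xi|^2/(1-\kappa).$$
So $v=e^{\varepsilon|x|^2}$ satisfies $Pv\le Cv^\kappa$ for small $\varepsilon$. Hence (D$_p$) holds for every $p$ whenever $L$ is locally bounded and $\log L(x)=o(|x|^2)$. This covers every polynomial $L$, with no projection of the iterates.

**Example 3: the exponent in Corollary 2 is optimal.** Let $X_{n+1}=\omega X_n+\xi_{n+1}$, with $X_0=0$, $0<\omega<1$ and standard normal innovations. Let $L(x)=e^{\kappa x^2}$, and suppose
$$p_c:=\frac{(1-\omega)^2}{2\kappa}\ge2 .$$
For $v(x)=e^{(1-\omega)x^2/2}$, a Gaussian integral gives
$$Pv(x)=\omega^{-1/2}e^{-(1-\omega)^2x^2/2}\,v(x).$$
So (DV3) holds with $W=(1-\omega)^2x^2/2+O(1)$, and $L^{p_c}\asymp e^W$. Theorem 1 applies for all $p\in[2,p_c]$, including the endpoint.

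For $p>p_c$, consider the quadratic form
$$p\kappa\sum_{k=1}^nx_k^2-\frac12\sum_{k=1}^n(x_k-\omega x_{k-1})^2,\qquad x_0=0 .$$
It is positive at $(1,\dots,1)$ for large $n$. Therefore $\mathbb E\prod_{k=1}^nL(X_k)^p=\infty$. By (14), the test recursion has $\mathbb E\theta_n^p=\infty$ for all large $n$, for every step-size sequence satisfying (B1). Thus $L^p\le Ce^W$ cannot be relaxed to $L^p\le Ce^{(1+\varepsilon)W}$ for any $\varepsilon>0$.

**Example 4: the M/M/1 queue.** Let $X_n$ be the reflected random walk on $\{0,1,\dots\}$ started at $0$, with up-probability $a\in(0,1/2)$. This is the chain in the counterexample of [1], and it satisfies (DV3) for no unbounded $W$. Take $L(x)=(1+x)^\kappa$ and $\alpha_n=(n+1)^{-\rho}$, with $\kappa>0$ and $0<\rho\le1$. Then
$$p_*=\infty\quad\text{if }\kappa<\rho,\qquad\qquad p_*=0\quad\text{if }\kappa>\rho .$$

To see this, note that (B3) holds for $v(x)=z^x$ whenever $1<z<(1-a)/a$. Since $X_n\le n$, we have $\alpha_nL_n\le(n+1)^{\kappa-\rho}$.

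If $\kappa<\rho$, then (3) holds with $U_n=v(X_n)$ for every $p$. The moment conditions in (H$_p$) follow by using a slightly larger $z$. Proposition 4 and Theorem 3(b) give $p_*=\infty$.

If $\kappa>\rho$, the path $X_k=k$, $k<n$, has probability $a^{n-1}$ and gives $\Gamma_{0,n}\ge(n!)^{\kappa-\rho}$. Since $\tau_n\le n$, (2) fails for every $q>0$.

The counterexample of [1] has $\kappa=\rho=1$, so it lies exactly on the boundary between these two regimes.
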